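\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{On the rationality of imaginary parts of zeros\\ of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for each fixed $x>1$ the numbers $x^\rho$, where $\rho$ runs over
the zeros of the Riemann zeta function between heights $T$ and $2T$, take at least
$T^{1/2-o(1)}$ distinct values. Earlier results give a lower bound of order $\log T$.
On the Riemann Hypothesis, it follows that the ordinates of these zeros are not all
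rational with denominators below $T^{1/4-\eps}$, and we show that they have no
common denominator below $T^{1-\eps}$. This settles two problems of Martin and
Silberman for denominators in these ranges. The results extend to short intervals
and to other $L$-functions.
\end{abstract}

\section{Introduction and Statement of Results}

This paper concerns the arithmetic nature of the non-trivial zeros
$\rho=\beta+i\gamma$ of the Riemann zeta function $\zeta(s)$. The positive
ordinates $\gamma$ are expected to be linearly independent over $\Q$, but not one of
them is known to be irrational. Martin and Silberman (\cite{HKMN}, \#1) posed two
problems as a first step: to show that some ordinate is irrational, and to show that
the ordinates are not all rational multiples of one another. These are the case
$\tau=1$ and the general case of the following statement.

\begin{conjecture}\label{conj}
For every $\tau>0$ there is an ordinate $\gamma$ with $\gamma/\tau\notin\Q$.
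\end{conjecture}

If the numbers $\gamma/\tau$ were rational with small denominators, they would have
few distinct fractional parts. We therefore define, for $\alpha>0$,
\[
V_\alpha(T)=\#\{e^{2\pi\alpha\rho}:\ T<\gamma\le 2T\}.
\]
This is the number of classes modulo $(i/\alpha)\Z$ that contain a zero with
$T<\gamma\le2T$. On the Riemann Hypothesis (RH), it is the number of distinct
fractional parts $\{\alpha\gamma\}$. Linear independence would allow at most one
coincidence among them, and so would give $V_\alpha(T)\sim (T/2\pi)\log T$.

To our knowledge, the best lower bound available for fixed $\alpha$ is
\begin{equation}\label{old}
V_\alpha(T)\gg\log T.
\end{equation}
It holds because a class has at most $\alpha T+1$ points in the range, while there are
$\gg T\log T$ distinct zeros (Selberg \cite{Se}). Better proportions of simple zeros,
as in \cite{AF}, affect only the constant. The same is true of the theorem of Li and
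Radziwi{\l}{\l} \cite{LiR}, following Putnam \cite{Pu}, that at least a third of the
points of a fixed progression on the critical line are not zeros. The discrepancy of
the $\{\alpha\gamma\}$ is $\ll\log\log T/\log T$ (Fujii \cite{Fu}), and is
$\ll1/\log T$ on RH (Hlawka \cite{Hl}). The latter bound gives \eqref{old} again, and
shows that the numbers $\gamma/\tau$ with $T<\gamma\le2T$ cannot all be rational with
denominators $o(\log T)$. For a finite set of zeros, linear relations with small
coefficients have been excluded numerically \cite{BT}.

We replace the logarithm in \eqref{old} by a power of $T$.

\begin{theorem}\label{thm1}
If $T$ is sufficiently large, then for all $\alpha>0$ we have unconditionally
\[
V_\alpha(T)\ge\Big(\frac{T}{1+\alpha}\Big)^{1/2}(\log T)^{-12}.
\]
\end{theorem}

We do not prove Conjecture \ref{conj}, which places no restriction on the
denominators and remains open. On RH we settle it for denominators up to a fixed
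power of the height.

\begin{theorem}\label{thm2}
(i) Assume RH, and fix $\tau>0$ and $0<\theta<\frac14$. For large $T$, there are
$\gg_\tau T^{1-2\theta}(\log T)^{-17}$ distinct ordinates in $(T,2T]$ which are not of
the form $\tau a/q$ with integers $a$ and $1\le q\le T^\theta$.

(ii) Assume RH. If $T$ is large and the ordinates in $(T,2T]$ all lie in one
arithmetic progression with common difference $\delta>0$, then
$\delta<(\log T)^{24}/T$.

(iii) Fix $0<\theta<\frac16$. Unconditionally, for large $T$ there are at least
$T^{1-3\theta}(\log T)^{-17}$ distinct zeros with $T<\gamma\le2T$ such that
$q\rho\notin\Z[i]$ for every integer $1\le q\le T^\theta$.
\end{theorem}

{\bf Remarks.}
In (ii), counting zeros gives only $\delta\ll1/\log T$. We use RH solely to pass from
zeros to ordinates, and only for the zeros with $T<\gamma\le2T$.

\medskip
Both theorems follow from a result which applies in short intervals, and which also
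keeps the zeros at a definite distance from the progressions.

\begin{theorem}\label{thm3}
There is an absolute constant $T_0$ with the following property. Let $T\ge T_0$, let
$\alpha\ge1$ be real and $D\ge1$ an integer, and suppose that
\[
\alpha D^2(\log T)^{24}\le H\le T.
\]
Let $S$ be any set of at most $D$ complex numbers. Then at least
$H/(\alpha D\log^{17}T)$ distinct zeros with $T<\gamma\le T+H$ satisfy
\[
\Big|\rho-s-\frac{in}{\alpha}\Big|>\exp\big(-\alpha D\log^{16}T\big)
\qquad\text{for all } s\in S,\ n\in\Z.
\]
\end{theorem}

{\bf Remarks.}
Landau's formula \cite{La}, made uniform by Gonek \cite{Go}, detects the primes in the
sums $\sum x^\rho$. We use a smoothed form which recovers $p^{-it}$ from the zeros
near height $t$ with an exponentially small error. If the zeros lie in few classes,
then the zeros near the heights $t+j/\alpha$ cancel in suitable integer combinations.
Each combination yields a polynomial with coefficients $0,\pm1$ which is very small at
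$p^{-i/\alpha}$ for many primes $p$. We construct two such polynomials whose greatest
common divisor is a product of cyclotomic polynomials. A determinant estimate makes
this divisor small at one of the points, and Baker's theorem shows that it cannot be.

That an integer-valued object with a spectral gap should be periodic is an idea going
back to Szeg\H{o} \cite{Sz}; see \cite{KL} for sets of real numbers. Our Diophantine
tools are adapted from known ones. The pigeonhole construction is that of Bloch and
P\'olya \cite{BP}. Lemma \ref{gcd} is a form of Gelfond's resultant argument at several
points, as developed by Laurent and Roy \cite{LR}. Roy \cite{Ro} combines such
estimates with the substitutions $z\mapsto z^\ell$ and a separate treatment of
cyclotomic factors. The resultants in Lemma \ref{cyc} are used similarly in \cite{BV}
and \cite{PV}, and Lemma \ref{dob} rests on Dobrowolski's work \cite{Do}. Common
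divisors of small polynomials with coefficients $0,\pm1$ are also central in
\cite{BrV}.

\medskip
Theorems \ref{thm1}--\ref{thm3} are proved in Section \ref{sec:proofs}, and extended
to other $L$-functions in Section \ref{sec:gen}.

\section{Proof of Theorems \ref{thm1}--\ref{thm3}}\label{sec:proofs}

Throughout, $T$ is large and $L=\log T$. Implied constants are absolute, and sums over
zeros are taken with multiplicity. We often use the fact that a unit interval in
$[T/2,3T]$ contains $O(L)$ ordinates.

\bigskip
\emph{Proof of Theorems \ref{thm1} and \ref{thm2}, assuming Theorem \ref{thm3}.}
In each case we take $H=T$.

Suppose first that $\alpha\ge1$. Let $D=V_\alpha(T)\ge1$, and let $S$ be a set of
representatives modulo $(i/\alpha)\Z$ for the zeros with $T<\gamma\le2T$. The
conclusion of Theorem \ref{thm3} is false for this $S$, so $\alpha D^2L^{24}>T$. If
$\alpha<1$, then $\alpha'=\lceil1/\alpha\rceil\alpha$ lies in $[1,1+\alpha)$ and
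$V_\alpha(T)\ge V_{\alpha'}(T)$. This proves Theorem \ref{thm1}.

For Theorem \ref{thm2} (i), take $\alpha=\lceil\tau\rceil/\tau$, so that
$\tau\Z\subseteq\alpha^{-1}\Z$, and
\[
S=\{\tfrac12+i\tau a/q:\ 0\le a<q\le T^\theta\},\qquad D=\lfloor T^\theta\rfloor^2 .
\]
For (iii), take $\alpha=1$, $S=\{(a+ib)/q:\ 0\le a,b<q\le T^\theta\}$ and
$D=\lfloor T^\theta\rfloor^3$. In (ii), the zeros lie in a single class modulo
$(i/\alpha)\Z$, where $\alpha=\lceil\delta\rceil/\delta$. Hence $\alpha L^{24}>T$. In
particular $\alpha>2$, which forces $\delta<1$ and $\alpha=1/\delta$. \qed

\bigskip
\emph{Proof of Theorem \ref{thm3}.}
We begin with the local form of Landau's formula.

\begin{lemma}\label{landau}
Let $L^{16}\le h\le T/L$ and $y=h/L^2$. For each prime $p\in(y,2y]$ there is an entire
function $\Psi_p$ such that, in the strip $-2\le\Re w\le3$,
\begin{equation}\label{Psibounds}
|\Psi_p(w)|\le e^{h/50},\qquad\text{and}\qquad
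|\Psi_p(w)|\le e^{-h/6}\quad\text{if }|\Im w|\ge h-2,
\end{equation}
and such that, uniformly for $T\le t\le2T$,
\begin{equation}\label{local}
\sum_{|\gamma-t|\le h}\Psi_p(\rho-it)=-p^{-it}\log p+O(e^{-h/6}).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
\Pi(v)=\prod_{\substack{p/3\le n\le3p\\ n\ne p}}\Big(1-\frac{v}{\log(n/p)}\Big),\qquad
f(v)=\Pi(v)e^{-hv^2},\qquad
\Psi_p(w)=p^w\int_{-\infty}^\infty f(v)e^{wv}\,dv,
\]
where $n$ runs over integers. The product has at most $6y$ factors, and in each of them
$|\log(n/p)|\ge1/(4y)$. Thus, for all complex $v$,
\begin{equation}\label{Pi}
|\Pi(v)|\le(1+4y|v|)^{6y}\le e^{6y(L+|v|)}\le\exp\Big(\frac h{100}(1+|v|^2)\Big).
\end{equation}
Completing the square and moving the line of integration gives
\[
\Psi_p(w)=p^we^{w^2/(4h)}\int_{-\infty}^\infty\Pi\Big(v+\frac w{2h}\Big)e^{-hv^2}\,dv.
\]
Since $|v+w/(2h)|^2\le2v^2+|w|^2/(2h^2)$, we deduce from \eqref{Pi} that for real $a,b$,
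\begin{equation}\label{Psi}
|\Psi_p(a+ib)|\le p^a\exp\Big(\frac{a^2}{3h}-\frac{b^2}{5h}+\frac h{100}\Big).
\end{equation}
Any fixed power of $T$ is $e^{o(h)}$, and $\frac15-\frac1{100}>\frac16$. So
\eqref{Psibounds} follows.

By Mellin inversion,
\[
I:=\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}\frac{\zeta'}{\zeta}(w+it)\Psi_p(w)\,dw
=-\sum_{n=1}^\infty\Lambda(n)n^{-it}f\Big(\log\frac np\Big).
\]
Among the terms with $p/3\le n\le3p$, only $n=p$ survives, and $f(0)=1$. For the other
terms, $v=\log(n/p)$ satisfies $|v|>1$, so that
$|f(v)|\le e^{-0.98hv^2}\le e^{-h/2}(p/n)^3$. Hence
\[
I=-p^{-it}\log p+O(e^{-h/3}).
\]

We recall two standard estimates (\cite{Da}, \S17). There are $h_1,h_2\in(h,h+1]$ such
that $\zeta'/\zeta(s)\ll L^2$ for $-1\le\Re s\le2$ on the lines $\Im s=t-h_1$ and
$\Im s=t+h_2$. Also $\zeta'/\zeta(s)\ll L$ for $-h\le\Re s\le-1$ and
$T/2\le\Im s\le3T$. Apply the residue theorem to the integrand of $I$ on the rectangle
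\[
-h\le\Re w\le2,\qquad -h_1\le\Im w\le h_2 .
\]
Its poles there are the points $\rho-it$ with $-h_1<\gamma-t<h_2$. By \eqref{Psi}, we
have $|\Psi_p|\le e^{-h}$ on the left side. For $-h\le a\le2$ we have
$p^ae^{a^2/(3h)}\le2p^2$, so $|\Psi_p|\le2p^2e^{-0.19h}$ on the horizontal sides. The
part of $I$ outside the rectangle is $\ll p^2e^{-0.19h}$, as is the contribution of
each of the $O(L)$ zeros with $h<|\gamma-t|\le h+1$. This gives \eqref{local}.
\end{proof}

The next four lemmas do not involve $\zeta(s)$. Let $\PP$ be the set of non-zero
polynomials with coefficients in $\{-1,0,1\}$.

\begin{lemma}\label{gcd}
Let $P,Q\in\PP$ have degree less than $J$, and let $G$ be their monic greatest common
divisor. Let $z_1,\dots,z_k$ be points of the unit circle whose mutual distances are at
least $\Delta$, where $0<\Delta\le1$. If $|P(z_i)|\le\eps$ and $|Q(z_i)|\le\eps$ for
all $i$, then
\[
\min_{i}|G(z_i)|\le\eps\,(2J)^{1+J/k}\Delta^{-k/2}.
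\]
\end{lemma}

\begin{proof}
Write $P=GP_1$ and $Q=GQ_1$, where $P_1,Q_1\in\Z[z]$ are coprime, and put
$n=\deg P_1+\deg Q_1<2J$. If $n=0$ then $G=\pm P$ and we are done. Otherwise, the $n$
polynomials
\begin{equation}\label{sylv}
z^jP_1\quad(0\le j<\deg Q_1),\qquad z^jQ_1\quad(0\le j<\deg P_1)
\end{equation}
have degree less than $n$ and are linearly independent. The determinant of their
coefficients is therefore a non-zero integer.

Let $r=\min(k,n)$ and $g=\deg G$. Consider the linear map which sends
$U=\sum_{m<n}u_mz^m$ to the vector in $\C^n$ formed by the values $(GU)(z_i)$ for
$1\le i\le r$, followed by the coefficients of $z^{g+m}$ in $GU$ for $r\le m<n$. As $G$
is monic, the coefficient of $z^{g+m}$ is $u_m$ plus a combination of the $u_{m'}$ with
$m'>m$. The matrix of the map is thus block triangular, and its determinant has modulus
\[
\prod_{i\le r}|G(z_i)|\prod_{i<j\le r}|z_i-z_j|.
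\]
If $U$ is one of the polynomials \eqref{sylv}, then $GU$ is $z^jP$ or $z^jQ$. So the
first $r$ coordinates of its image have modulus at most $\eps$, and the others at most
$1$. By Hadamard's inequality,
\[
\Delta^{r(r-1)/2}\prod_{i\le r}|G(z_i)|\le\eps^rn^{n/2}.
\]
Now take $r$-th roots, noting that $n/(2r)\le\max(\frac12,J/k)$.
\end{proof}

Let $\Phi_n$ be the $n$-th cyclotomic polynomial and $\nu(n)$ the number of distinct
prime factors of $n$. Recall that $n\le2\phi(n)^2$.

\begin{lemma}\label{cyc}
Let $P\in\PP$ have degree less than $Y$, where $Y\ge3$ is an integer, and let $e_n$ be
the multiplicity of $\Phi_n$ as a factor of $P$. Then
\[
\sum_ne_n2^{\nu(n)}\ll Y^{1/2}\log^4Y.
\]
\end{lemma}

\begin{proof}
For every prime $\ell$ we have $|\Res(\Phi_n,\Phi_{n\ell})|=\ell^{\phi(n)}$ (see
\cite{Ap}). If $\Phi_{n\ell}\nmid P$, then $\Res(P,\Phi_{n\ell})$ is a non-zero multiple
of $\ell^{e_n\phi(n)}$. Its modulus is at most $Y^{\phi(n\ell)}\le Y^{\ell\phi(n)}$, so
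$e_n\log2\le\ell\log Y$. Consequently $\Phi_{n\ell}\mid P$ for every prime
$\ell\le y_n:=e_n/(2\log Y)$.

An integer $m$ with $\Phi_m\mid P$ is at most $2Y^2$, and so has $\ll\log Y$
representations $m=n\ell$. Comparing degrees, we find that
\[
\sum_n\phi(n)\sum_{\ell\le y_n}(\ell-1)\le\sum_n\sum_{\ell\le y_n}\phi(n\ell)\ll Y\log Y.
\]
If $y_n\ge2$, the inner sum on the left is $\gg y_n^2/\log Y$ by Chebyshev's estimate.
If $y_n<2$, then $e_n^2\le4e_n\log Y$, and we use $\sum e_n\phi(n)<Y$. Altogether,
$\sum_ne_n^2\phi(n)\ll Y\log^4Y$. The lemma follows from the Cauchy--Schwarz
inequality, since
\[
\sum_{n\le2Y^2}\frac{4^{\nu(n)}}{\phi(n)}\le\prod_{p\le2Y^2}\Big(1+\frac{4p}{(p-1)^2}\Big)
\ll\log^4Y.\qedhere
\]
\end{proof}

\begin{lemma}\label{dob}
Let $P\in\PP$ have degree less than $T^2/2$. There is a prime $\ell\le L^6$ such that,
for every $A\in\PP$ of degree less than $T^2/2$, each non-zero common root of $P(z)$ and
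$A(z^\ell)$ is a root of unity.
\end{lemma}

\begin{proof}
Let $M(\cdot)$ denote the Mahler measure of a polynomial, or of the minimal polynomial
of an algebraic integer. It is multiplicative, and is at most the Euclidean norm of the
coefficients. Hence $M(P)\le T$ and $M(A)\le T$. By Dobrowolski's theorem \cite{Do}, a
non-zero algebraic integer $\xi$ of degree $d$ which is not a root of unity satisfies
$\log M(\xi)\gg(\log3d)^{-3}$.

Let $\xi$ be a non-zero root of $P$ which is not a root of unity. Then
$\log M(\xi)\gg L^{-3}$, so such roots fall into $O(L^4)$ conjugacy classes. Call a
prime $\ell$ \emph{degenerate} for the class of $\xi$ if two distinct conjugates of
$\xi$ have the same $\ell$-th power. We count these primes as in \cite{Do}. If $\ell$ is
degenerate, then $\eta\xi$ is conjugate to $\xi$ for some primitive $\ell$-th root of
unity $\eta$. For $\ell\nmid m$, the number $\eta^m\xi^m$ is then a conjugate of $\xi^m$
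which differs from $\xi^m$ and has the same $\ell$-th power. Thus $\Q(\xi^{m\ell})$ is a
proper subfield of $\Q(\xi^m)$. It follows that $j$ distinct degenerate primes give a
descending chain of $j$ proper inclusions of fields starting from $\Q(\xi)$, whence
$2^j\le T^2$.

So only $O(L^5)$ primes are degenerate for some class, and we may choose a prime
$\ell\in(L^5,L^6]$ which is degenerate for none. For each $\xi$ as above, we then have
\[
\log M(\xi^\ell)=\ell\log M(\xi)\gg L^2 .
\]
This exceeds $\log M(A)$, and so $A(\xi^\ell)\ne0$.
\end{proof}

\begin{lemma}\label{baker}
There is an absolute constant $C$ such that, if $1\le\alpha\le T$, then all primes
$p\le T$ with at most one exception satisfy
\begin{equation}\label{nonres}
|p^{-id/\alpha}-1|\ge\exp(-CL^3)\qquad\text{for all integers }1\le d\le T^5.
\end{equation}
\end{lemma}

\begin{proof}
By the theorem of Baker and W\"ustholz \cite{BW}, there is an absolute constant $C_0$
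such that
\begin{equation}\label{BW}
|b\log p-b'\log p'|\ge\exp(-C_0\log p\,\log p'\,\log B)
\end{equation}
for distinct primes $p,p'$ and positive integers $b,b'\le B$, where $B\ge3$. Put
$C=11C_0+1$ and $\kappa=\exp(-CL^3)$. If \eqref{nonres} fails for two primes $p\ne p'$,
then there are integers $1\le d,d'\le T^5$ and $a,a'$ with
\[
\Big|\frac{d\log p}{\alpha}-2\pi a\Big|\le2\kappa,\qquad
\Big|\frac{d'\log p'}{\alpha}-2\pi a'\Big|\le2\kappa.
\]
Since $1\le\alpha\le T$, we have $1\le a,a'\le T^6$. Therefore
$|a'd\log p-ad'\log p'|\le4T^7\kappa$, which contradicts \eqref{BW} with $B=T^{11}$.
\end{proof}

We can now prove Theorem \ref{thm3}. Put $\Omega=S+(i/\alpha)\Z$ and
\[
K=\alpha D,\qquad h=KL^{16},\qquad y=h/L^2,\qquad X=\lceil15hKL\rceil,\qquad
J=2X\lceil L^6\rceil .
\]
The hypotheses give $\alpha\le T$ and $L^{16}\le h\le T/L^8$. Moreover,
\begin{equation}\label{sizes}
X\asymp h^2L^{-15},\qquad J\le31hKL^7,\qquad 4h\le J/\alpha\le31H/L,\qquad J\le T^2/2 .
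\end{equation}
Call a zero \emph{remote} if its distance from $\Omega$ exceeds $e^{-h}$. The interval
$(T,T+H]$ contains at least $\alpha H/(4J)$ disjoint intervals $(u,u+2J/\alpha]$. We
show that each of them contains the ordinates of at least $J/(6\alpha h)$ distinct
remote zeros. This gives at least $H/(24h)\ge H/(\alpha DL^{17})$ remote zeros in all,
as required.

Suppose that one of these intervals has fewer, and put
\[
t_j=u+2h+j/\alpha\qquad(0\le j<J).
\]
By \eqref{sizes}, each interval $[t_j-h-1,t_j+h+1]$ lies inside $(u,u+2J/\alpha]$. Call
$j$ \emph{good} if no remote zero has $|\gamma-t_j|\le h+1$. A remote zero excludes at
most $3\alpha h$ indices, so more than $J/2$ indices are good.

For each zero $\rho$ which is not remote, fix $\rho^*\in\Omega$ with
$|\rho-\rho^*|\le e^{-h}$. The set $\Omega-it_j$ does not depend on $j$. Let $W$ be its
intersection with the rectangle $-1\le\Re w\le2$, $|\Im w|\le h$, so that
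\[
|W|\le D(2\alpha h+1)\le3hK.
\]
For $w\in W$, let $m_w(j)$ be the number of non-remote zeros, counted with
multiplicity, for which $\rho^*=w+it_j$. Then $m_w(j)$ is a non-negative integer and
$m_w(j)\ll L$.

Let $j$ be good and let $p\in(y,2y]$ be prime. We apply \eqref{local} with $t=t_j$.
Replacing the condition $|\gamma-t_j|\le h$ by $|\Im\rho^*-t_j|\le h$ adds or removes
$O(L)$ terms, each of modulus at most $e^{-h/6}$ by \eqref{Psibounds}. Cauchy's estimate
and \eqref{Psibounds} give $|\Psi_p'(w)|\le e^{h/50}$ for $-1\le\Re w\le2$. So replacing
$\rho$ by $\rho^*$ changes each of the $O(hL)$ terms by at most $e^{-0.98h}$. Writing
$z_p=p^{-i/\alpha}$, we obtain
\begin{equation}\label{linear}
\sum_{w\in W}m_w(j)\Psi_p(w)=-p^{-it_0}z_p^{\,j}\log p+O(Le^{-h/6}).
\end{equation}

Let $\mathcal I$ be any set of $X$ good indices. To each subset of $\mathcal I$ attach
the vector $(\sum_jm_w(j))_{w\in W}$, where $j$ runs over the subset. Each coordinate
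takes fewer than $T^3$ values, so there are at most $T^{9hK}<2^X$ such vectors. Two
distinct subsets therefore give the same vector. Subtracting, we find numbers
$a_j\in\{-1,0,1\}$, not all zero, with $\sum_{j\in\mathcal I}a_jm_w(j)=0$ for every
$w\in W$. By \eqref{linear},
\begin{equation}\label{small}
\Big|\sum_{j\in\mathcal I}a_jz_p^{\,j}\Big|\le e^{-h/7}
\qquad\text{for all primes }p\in(y,2y].
\end{equation}

We use this construction twice. First, split $[0,J)$ into blocks of $2X$ consecutive
integers. One block contains $X$ good indices. After division by a power of $z$,
\eqref{small} gives $P\in\PP$ of degree less than $2X$ with $|P(z_p)|\le e^{-h/7}$ for
all $p\in(y,2y]$. Let $\ell\le L^6$ be the prime attached to $P$ by Lemma \ref{dob}.
Second, some residue class modulo $\ell$ contains at least $J/(2\ell)\ge X$ good
indices. This gives $A\in\PP$ such that $Q(z)=A(z^\ell)$ has degree less than $J$ and
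$|Q(z_p)|\le e^{-h/7}$ for the same primes. By the choice of $\ell$, the monic greatest
common divisor of $P$ and $Q$ has the form
\[
G(z)=z^{g_0}\prod_{n\ge1}\Phi_n(z)^{g_n},\qquad 0\le g_n\le e_n\quad(n\ge1),
\]
where $e_n$ is the multiplicity of $\Phi_n$ in $P$.

Let $k$ be the number of primes in $(y,2y]$ which satisfy \eqref{nonres}. By Lemma
\ref{baker} and the prime number theorem,
\begin{equation}\label{k}
h/L^3\ll k\le h/L^2 .
\end{equation}
For two such primes $p\ne p'$, the angle $|\log(p/p')|/\alpha$ lies between
$1/(2y\alpha)$ and $\log2$. Hence $|z_p-z_{p'}|\ge T^{-2}$. Also $J/k\ll KL^{10}=h/L^6$
by \eqref{sizes} and \eqref{k}. Lemma \ref{gcd} now shows that one of these primes $p$
satisfies
\begin{equation}\label{upper}
\log|G(z_p)|\le-\frac h7+\Big(1+\frac Jk\Big)\log(2J)+kL\le-\frac h8 .
\end{equation}

On the other hand, if $n\ge1$ and $g_n>0$, then $n\le2(2X)^2\le T^5$. By \eqref{nonres}
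and the identity $\Phi_n(z)=\prod_{d\mid n}(z^d-1)^{\mu(n/d)}$, we have
$\log|\Phi_n(z_p)|\ge-2^{\nu(n)}CL^3$. Lemma \ref{cyc} with $Y=2X$, together with
\eqref{sizes}, gives
\[
-\log|G(z_p)|\le CL^3\sum_ne_n2^{\nu(n)}\ll L^7X^{1/2}\ll hL^{-1/2}.
\]
For large $T$ this contradicts \eqref{upper}, and Theorem \ref{thm3} is proved. \qed

\section{General $L$-functions}\label{sec:gen}

The argument uses no moment bound or zero-density estimate, and so it is not limited to
small degree. Let $F$ belong to the Selberg class (see \cite{KP} for the definition and
basic properties). Write
\[
-\frac{F'}{F}(s)=\sum_{n=1}^\infty\Lambda_F(n)n^{-s},
\]
so that $\Lambda_F(n)\ll n^{1/2}$ and $\Lambda_F(p)=a_F(p)\log p$, where the $a_F(n)$
are the Dirichlet coefficients of $F$. We need enough primes to be visible in this
series.

\medskip
\noindent{\bf Hypothesis} $P_F$. There is a constant $c>0$ such that, for all large $y$,
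at least $cy/\log y$ primes $p\in(y,2y]$ satisfy $|\Lambda_F(p)|\ge1/y$.
\medskip

This holds whenever $a_F(p)$ is bounded and
$\sum_{p\le y}|a_F(p)|^2\sim c'y/\log y$ for some $c'>0$. It therefore holds for
Dirichlet $L$-functions, and for $L$-functions of holomorphic newforms by Deligne's
bound and Rankin--Selberg theory. It also holds for the Dedekind zeta function of any
number field, since the primes which split completely have positive density.

\begin{theorem}\label{thm4}
Let $F$ be in the Selberg class and satisfy Hypothesis $P_F$. Then Theorems \ref{thm1}
and \ref{thm3} hold for the non-trivial zeros of $F$, provided that $T$ is sufficiently
large in terms of $F$. If these zeros all have real part $\frac12$, then Theorem
\ref{thm2} (i) and (ii) hold for their ordinates.
\end{theorem}

\begin{proof}
Let all constants depend on $F$. The trivial zeros of $F$ have bounded imaginary parts.
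The other zeros lie in $0\le\Re s\le1$, and $O(L)$ of them have ordinates in any given
unit interval in $[T/2,3T]$. For $T/2\le\Im s\le3T$ we have the standard formula
\[
\frac{F'}{F}(s)=\sum_{|\gamma-\Im s|\le1}\frac1{s-\rho}+O(L)\qquad(-1\le\Re s\le2).
\]
At the same heights, the functional equation and Stirling's formula give
$F'/F(s)\ll L$ for $-T\le\Re s\le-1$. These facts supply the two estimates for
$\zeta'/\zeta$ used in Lemma \ref{landau}. The series for $F'/F$ converges absolutely on
$\Re s=2$. Hence Lemma \ref{landau} holds for $F$ with the same functions $\Psi_p$, and
with $\Lambda_F(p)$ in place of $\log p$ in \eqref{local}.

In the proof of Theorem \ref{thm3}, we now keep only those primes $p\in(y,2y]$ for which
$|\Lambda_F(p)|\ge1/y$. Dividing \eqref{linear} by $\Lambda_F(p)$ costs a factor of at
most $T=e^{o(h)}$, so \eqref{small} holds for these primes. Hypothesis $P_F$ and Lemma
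\ref{baker} give \eqref{k}. The rest of that proof does not involve $F$, and the
deductions at the start of Section \ref{sec:proofs} apply unchanged.
\end{proof}

\end{document}
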